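\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,tikz}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\med}{med}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Online embedding of metrics into the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $n$-point metric space can be embedded into the Euclidean plane deterministically and online, against an adaptive adversary, with distortion polynomial in $n$. This answers a question of Newman and Rabinovich in the lowest possible dimension, since the line requires exponential distortion. We also obtain the optimal online distortion $O(\sqrt n)$ for $\ell_2$, and a sharp threshold for $\ell_\infty$: distortion $2+\epsilon$ is possible in linear dimension, while distortion below $2$ requires exponential dimension.
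\end{abstract}

\section{Introduction}
Any metric on $n$ points embeds into Euclidean space with distortion $O(\log n)$~\cite{Bou}, and even into the line with distortion $O(n)$~\cite{Mat}. The constructions behind these classical results inspect the whole metric before placing a single point.

An {\em online} embedding has no such opportunity. The points $x_1,\dots,x_n$ of a metric space $(X,d)$ arrive in this order, and we write $X^t=\{x_1,\dots,x_t\}$. At time $t$ the algorithm learns the distances within $X^t$ and must fix the image $\phi(x_t)$ for good. The {\em distortion} of $\phi$ is the product of the two quantities
\[
\text{expansion:}\quad \max_{x\ne y}\frac{\|\phi(x)-\phi(y)\|}{d(x,y)}\,,\qquad\qquad
\text{contraction:}\quad \max_{x\ne y}\frac{d(x,y)}{\|\phi(x)-\phi(y)\|}\,.
\]
All algorithms in this paper are deterministic. Their guarantees hold for every input sequence, and hence against an adversary who chooses each point after seeing the earlier images. We ask how many dimensions such an algorithm needs in order to keep the distortion polynomial in $n$. The answer is two.

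\subsection{Previous Work}
Online embeddings were introduced by Indyk, Magen, Sidiropoulos and Zouzias~\cite{IMSZ}. Their main results, like those of~\cite{BFU}, are probabilistic, assume a non-adaptive adversary, and depend on the aspect ratio of the input. Coester and Huang~\cite{CH} study a relaxation in which distances in the host may later decrease.

The deterministic problem was taken up by Newman and Rabinovich~\cite{NR}. They proved a lower bound of $\Omega(\sqrt n)$ for $\ell_2$, and showed that the optimal distortion for the line lies between $\Omega(2^{n/2})$ and $O(n4^n)$. For distortion $1+\epsilon$ in $\ell_\infty$ they bounded the necessary dimension by $(n/\epsilon)^{O(n)}$ from above and by $\Omega(1/\epsilon)$ from below. They conjectured that polynomial distortion is attainable in polynomial dimension, and raised the possibility that constant dimension suffices.

Bhore, Filtser and T\'oth~\cite{BFT} confirmed the conjecture by an online embedding into $\ell_2$ with distortion $O(\sqrt n\log n)$. Its dimension grows with $n$. The work closest to ours is that of Licht, Newman and Rabinovich~\cite{LNR}, who study constant dimension. They obtain polynomial distortion in the plane when the points come from a fixed solid graph such as $K_5$, and they also treat a class of tree metrics that includes ultrametrics. For general metrics they leave open whether the distortion in the plane is polynomial or exponential.

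\subsection{Our Results}
None of the following bounds depends on the aspect ratio.
\begin{enumerate}
\item {\bf Into the plane.} Every $n$-point metric embeds online into $\R^2$ with distortion $n^{O(1)}$, without advance knowledge of $n$ (Theorem~\ref{th:plane}). By John's theorem, the same holds for every normed space of dimension at least two. In particular, for every fixed $k\ge2$ the optimal online distortion in $\R^k$ is $n^{\Theta(1)}$.
\item {\bf Into $\ell_\infty$.} Distortion $2+\epsilon$ is achievable in dimension $O(n\epsilon^{-1}\log\epsilon^{-1})$ (Theorem~\ref{th:linf}). Distortion below $2$ requires dimension $\Omega(2^n/n)$ (Theorem~\ref{th:lb}), so the exponential dimension in~\cite{NR} is unavoidable.
\item {\bf Into $\ell_2$.} Distortion $O(\sqrt n)$ is achievable (Corollary~\ref{cor:l2}). This removes the logarithmic factor from~\cite{BFT} and matches the lower bound of~\cite{NR}.
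\end{enumerate}
{\bf Open questions:} We do not determine the exponent for the plane. For known $n$ our proof gives $67$, which we have not tried to optimize, while distortion $\Omega(n)$ is necessary even offline~\cite{Mat}. It would also be interesting to know whether distortion $n^{1/2+o(1)}$ is possible in Euclidean dimension $n^{o(1)}$. We do not address running time.

\section{Online embedding into the plane}
\begin{theorem}\label{th:plane}
There is a deterministic online algorithm that embeds every $n$-point metric space into the Euclidean plane with distortion $n^{O(1)}$, and needs no advance information about the input. If $n$ is known, distortion $O(n^{67})$ can be achieved.
\end{theorem}

The embedding is built from coarse scales to fine ones, and after each step its image lies in a square grid. A grid leaves free room beside its lines. We use this room to record one real function on $X$, and then return to a finer grid. Three such functions suffice to separate the pairs of a given scale.

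Two operations in this process must adapt to the adversary: pushing points onto a grid, and keeping two crossing curves apart. Each multiplies the Lipschitz constant by a power of $n$, which we cannot afford at every scale. We therefore apply them only in places where the existing map has been slowed down, at the price of a factor $1+O(1/n)$ elsewhere. Finally, at all but $n$ of the scales the accumulated expansion can be erased altogether.

\medskip
Until Section~\ref{sec:unknown}, $n$ is a known upper bound on the number of points, and exceeds a suitable absolute constant. All constants in $O(\cdot)$ are absolute. The plane carries the maximum norm $\|\cdot\|$, which affects the distortion by at most $\sqrt2$, and $e_1,e_2$ is its standard basis. Put
\[
\kappa=1/n,\qquad N=80n,\qquad M=6n+4 .
\]
Let $\cut(y)=\min\{1,\max\{0,y\}\}$, and let $\langle y\rangle\in[0,1]$ be the distance from $y$ to $2\Z$. The {\em grid} of mesh $r$ is $\Gamma_r=\{p\in\R^2: p_1\in r\Z \text{ or } p_2\in r\Z\}$, and its {\em vertices} are the points of $(r\Z)^2$.

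An {\em online map} $F:A\to B$ is a deterministic procedure that receives at most $n$ queries from $A$ and answers each at once with a point of $B$. The answer $F(a)$ may depend on the earlier queries. Assertions about an online map, such as Lipschitz bounds, refer to the queries of a single arbitrary run. Compositions of online maps are online. When two queries $a,a'$ are under discussion, $\Delta F$ stands for $F(a)-F(a')$.

\subsection{A clock and two of its uses}
\begin{definition}
For queries $a_1,a_2,\dots$ in a metric space, the {\em clock} with step $\rho>0$ is
\[
\tau(a)=\min_s\,\bigl(s+d(a,a_s)/\rho\bigr).
\]
\end{definition}
The clock is $1/\rho$-Lipschitz, and $1\le\tau(a_t)\le t$. Indices $s>t$ cannot attain the minimum at $a_t$, so $\tau$ is an online map. Considering the index that attains the minimum gives:
\begin{equation}\label{eq:clock}
\text{every query $a$ is within distance $n\rho$ of some $a_s$ with $s\le\lfloor\tau(a)\rfloor$.}
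\end{equation}
Thus a point with clock value about $s$ can be handled by an offline solution for the first $s$ points, provided that this solution tolerates small perturbations.

\begin{lemma}\label{lm:sep}
For every $\lambda>0$ there are online maps $h_1,h_2,h_3:X\to[0,N]$ that vanish at $x_1$, are $O(n^3/\lambda)$-Lipschitz, and satisfy $\max_i|h_i(x)-h_i(y)|\ge20$ whenever $d(x,y)\ge\lambda$.
\end{lemma}
\begin{proof}
Let $r=\lambda/(3n)$, and let $\tau$ be the clock on $X$ with step $\rho=r/n$. For each $s$ we use the familiar offline clustering of $X^s$ (cf.~\cite{Bar}): join two points if their distance is below $3r$, and take connected components. Give the components distinct labels from $\{0,\dots,n-1\}$, the component of $x_1$ getting $0$. Writing $\ell_s(z)$ for the label of $z$, set
\[
f_s(x)=\max_{z\in X^s}\ \ell_s(z)\cdot\cut\bigl(2-d(x,z)/r\bigr).
\]
This function is $1/\rho$-Lipschitz, takes values in $[0,n]$, and equals $\ell_s(z)$ within distance $r$ of $z\in X^s$. Two points within distance $r$ of the same component are at distance at most $3r(n-1)+2r<\lambda$.

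Let $\chi$ be the trapezoid function that equals $1$ on $[-\frac14,1]$, vanishes outside $(-\frac12,\frac54)$, and is linear in between. Define
\[
h_1=80\sum_{s\text{ odd}}\chi(\tau-s)f_s,\qquad h_2=80\sum_{s\text{ even}}\chi(\tau-s)f_s,\qquad h_3=80(\tau-1).
\]
Only terms with $s\le t$ contribute at $x_t$, so these maps are online, and they vanish at $x_1$. The terms of each sum are nonnegative, $O(n/\rho)$-Lipschitz and disjointly supported. Each sum is therefore the maximum of its terms, which gives the range and the Lipschitz bound.

Let $d(x,y)\ge\lambda$. If $|\tau(x)-\tau(y)|\ge\frac14$, then $h_3$ separates the pair. Otherwise let $s=\lfloor\max\{\tau(x),\tau(y)\}\rfloor$. Both clock values lie in $[s-\frac14,s+1]$, so one of $h_1,h_2$ equals $80f_s$ at both points. By~\eqref{eq:clock}, both points are within distance $r$ of $X^s$. Their components are distinct, so $|f_s(x)-f_s(y)|\ge1$.
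\end{proof}

The next lemma pushes the plane onto a grid, in the spirit of Federer and Fleming~\cite{FF}. No fixed continuous map can do this. An online map can, because it is able to keep its singular points away from the queries. The same phenomenon underlies the query lower bound for planar fixed points in~\cite{HPV}.

\begin{lemma}\label{lm:round}
There is an $O(n^3)$-Lipschitz online map $a\mapsto\hat a$ from $\R^2$ to $\Gamma_1$ such that the coordinates satisfy $\lfloor a^i\rfloor\le\hat a^i\le\lceil a^i\rceil$ for $i=1,2$.
\end{lemma}
\begin{proof}
Let $\omega=1/(3n+3)$, and let $\tau$ be the clock with step $\rho=\omega/n$. For a threshold $z\in[0,1-\omega]$ put
\[
\theta_z(y)=\lfloor y\rfloor+\cut\bigl((y-\lfloor y\rfloor-z)/\omega\bigr).
\]
This value lies between $\lfloor y\rfloor$ and $\lceil y\rceil$, is $1/\omega$-Lipschitz in each of $y$ and $z$, and is an integer unless $y-\lfloor y\rfloor\in(z,z+\omega)$.

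Cut $[0,1]$ into $n+1$ equal intervals. At time $t$, for each $i$, choose one whose interior contains none of the fractional parts of $a_1^i,\dots,a_t^i$, and let $[z^i_t,z^i_t+\omega]$ be its middle third. Then $\theta_{z^i_t}$ is integer-valued within distance $\omega$ of each of $a_1^i,\dots,a_t^i$.

Interpolate the thresholds to functions $z^1(\cdot),z^2(\cdot)$ of a real variable, moving one at a time. On $[t,t+\frac12]$, $z^1$ moves linearly from $z^1_t$ to $z^1_{t+1}$ while $z^2=z^2_t$. On $[t+\frac12,t+1]$, $z^2$ moves linearly from $z^2_t$ to $z^2_{t+1}$ while $z^1=z^1_{t+1}$. Set
\[
\hat a^i=\theta_{z^i(\tau(a))}(a^i).
\]
The map is online since $\tau(a_t)\le t$, and its Lipschitz constant is at most $(1+2/\rho)/\omega=O(n^3)$. If $t=\lfloor\tau(a)\rfloor$, then for some $i$ the threshold $z^i(\tau(a))$ is $z^i_t$ or $z^i_{t+1}$. By~\eqref{eq:clock}, $a$ is within distance $\omega$ of one of $a_1,\dots,a_t$. Hence $\hat a^i\in\Z$.
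\end{proof}

\subsection{Hiding a crossing}
That a forced crossing of curves need not cause exponential distortion was discovered in~\cite{LNR}. We need a version with prescribed endpoints and with values in a grid, and we prove it directly.

\begin{lemma}\label{lm:cross}
There is an online map that answers each query $y\in[-M,M]$ with two points $C_1(y),C_2(y)\in\Gamma_1\cap[-M,M]^2$, with the following property. If we set $C_l(\pm M)=\pm Me_l$ and regard $\pm M$ as additional queries, then $C_1$ and $C_2$ are $2M$-Lipschitz, and $\|C_1(y)-C_2(y')\|\ge1$ for all queries $y,y'$.
\end{lemma}
\begin{proof}
We maintain an integer $k\ge0$ and two curves, defined on all of $[-M,M]$ except for the {\em gap} $(6k,6k+3)$. Each piece below is a polygonal path through the listed points, traversed at constant speed. Initially $k=0$ and
\[
\begin{array}{c|l|l}
 & C_1 & C_2\\ \hline
[-M,0] & (-M,0),(-1,0),(-1,5),(0,5) & (0,-M),(0,2)\\
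{[3,M-1]} & (3,2),(M-1,2) & (3,5),(M-1,5)\\
{[M-1,M]} & (M-1,2),(M-1,0),(M,0) & (M-1,5),(M-1,7),(0,7),(0,M)
\end{array}
\]
At all times we shall have $C_1(6k)=(6k,5)$ and $C_2(6k)=(6k,2)$, while $C_1(y)=(y,2)$ and $C_2(y)=(y,5)$ for $y\in[6k+3,M-1]$.

A query outside the gap is answered from the current curves. When a query falls in the gap, let $k'>k$ be the least index whose {\em window} $(6k'-3,6k'+3)$ contains no query so far. By induction, each of the disjoint windows $0,\dots,k'-1$ contains a query, so $k'\le n$. Put $a=6k+3$ and $b=6k'-3$, and draw the following {\em fold} (Figure~\ref{fig:fold}):
\[
\begin{array}{ll}
C_1\text{ on }[a-3,a]: & (a-3,5),\ (a-2,5),\ (a-2,2),\ (a,2);\\
C_2\text{ on }[a-3,a]: & (a-3,2),\ (a-3,1),\ (b+1,1),\ (b+1,4),\ (a,4),\ (a,5);\\
C_1\text{ on }[b,b+3]: & (b,2),\ (b,3),\ (a-1,3),\ (a-1,6),\ (b+3,6),\ (b+3,5);\\
C_2\text{ on }[b,b+3]: & (b,5),\ (b+2,5),\ (b+2,2),\ (b+3,2).
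\end{array}
\]
The curves on $[a,b]$ stay as they are. Now replace $k$ by $k'$, erase the curves on the new gap, and answer the query. No earlier answer has changed.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\draw (0,5) node[left]{$C_1$}--(1,5)--(1,2)--(9,2)--(9,3)--(2,3)--(2,6)--(12,6)--(12,5) node[right]{$C_1$};
\draw[dashed] (0,2) node[left]{$C_2$}--(0,1)--(10,1)--(10,4)--(3,4)--(3,5)--(11,5)--(11,2)--(12,2) node[right]{$C_2$};
\draw[line width=2pt] (3,2)--(9,2);
\draw[line width=2pt,dashed] (3,5)--(9,5);
\node at (3,0.2){$a$};\node at (9,0.2){$b$};
\end{tikzpicture}
\caption{A fold. The bold parts may contain earlier answers, and are not moved.}\label{fig:fold}
\end{figure}

The two curves of a fold are disjoint and lie in $[6k,6k']\times[1,6]$. On the vertical sides of this rectangle, $C_1$ has height at least $5$ and $C_2$ has height at most $2$. It follows that the entire curves remain disjoint. They are unions of unit edges of $\Gamma_1$, so their distance is at least $1$. Every piece has speed at most $2M$, and across the gap, which has length $3$, each curve jumps by distance $3$. Thus the final curves are $2M$-Lipschitz, and they agree with all the answers.
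\end{proof}

\subsection{Refining the grid}
The following lemma is the main step. What matters most is the coefficient of $\|\Delta p\|$ in (b).

\begin{lemma}\label{lm:refine}
There are an integer $K=\Theta(n^{10})$ and an online map $R:\Gamma_2\times[0,N]\to\Gamma_{2/K}$ with $R(0,0)=0$ such that, for all queries $(p,s)$ and $(p',s')$,
\begin{enumerate}
\item[(a)] $\|R(p,s)-p\|\le3\kappa$;
\item[(b)] $\|\Delta R\|\le(1+O(\kappa))\,\|\Delta p\|+O(n^3)\,|\Delta s|$;
\item[(c)] if $|\Delta s|\ge20$, then $\|\Delta R\|\ge2/K$.
\end{enumerate}
\end{lemma}
We shall first map $\Gamma_2\times[0,N]$ to a stack of copies of the grid joined by rungs, and then draw the stack in the plane.

\subsubsection{The pause operator}
A {\em half-edge} of $\Gamma_2$ is a unit segment from a vertex to the midpoint of an incident edge. For $p\in\Gamma_2$, let $u(p)=\max\{\langle p_1\rangle,\langle p_2\rangle\}$ be the distance from $p$ to the nearest vertex. The function $u$ is $1$-Lipschitz.

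\begin{definition}
Let $S(y)=\cut\bigl((y-\kappa)/(1-2\kappa)\bigr)$. For $y,w\in[0,1]$ let
\[
\psi_w(y)=S\bigl(\med\{y-\kappa,\ w,\ y+\kappa\}\bigr),
\]
where $\med$ is the median. Then $\psi_w(0)=0$ and $\psi_w(1)=1$. Extend $\psi_w$ to an odd function on $\R$ with $\psi_w(y+2)=\psi_w(y)+2$, and set $\Psi(p,w)=(\psi_w(p_1),\psi_w(p_2))$.
\end{definition}
The map $\Psi(\cdot,w)$ takes each half-edge into itself and fixes its endpoints. Directly from the definition,
\begin{equation}\label{eq:psi}
\|\Psi(p,w)-p\|\le2\kappa,\qquad \|\Delta\Psi\|\le(1-2\kappa)^{-1}\bigl(\|\Delta p\|+|\Delta w|\bigr).
\end{equation}

\begin{claim}\label{cl:pause}
Let $p,p_0\in\Gamma_2$ and $w\in[0,1]$.
\begin{enumerate}
\item[(i)] If $|u(p)-w|\le\kappa$, then $\Psi(p,w)$ is the point of the half-edge of $p$ at distance $S(w)$ from its vertex.
\item[(ii)] If $\|p-p_0\|\le\kappa$, then $\Psi(p,u(p_0))=\Psi(p_0,u(p_0))$.
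\end{enumerate}
\end{claim}
\begin{proof}
In (i) the median equals $w$. In (ii), part (i) applies to both points, which settles the case of a common half-edge. Otherwise their half-edges share an endpoint $z$ with $\|p_0-z\|\le\kappa$. Then $S(u(p_0))=u(z)\in\{0,1\}$, and both points are mapped to $z$.
\end{proof}

\subsubsection{Drawing a stack of grids}
\begin{claim}\label{cl:draw}
Let $T\ge4N$ be a multiple of $2N$, let $\eta=(nM)^{-2}$, and let
\[
H=\{(q,c)\in\Gamma_T\times[0,N]:\ c\in\Z\ \text{ or }\ q\in(2N\Z)^2\}.
\]
There is an online map $W:H\to\Gamma_\eta$ such that $W(0,0)=0$, $\|W(q,c)-q\|\le N+1$,
\[
\|\Delta W\|\le(1+O(\kappa))\,\|\Delta q\|+O(1)\,|\Delta c|,
\]
and $\|\Delta W\|\ge\eta$ whenever $|\Delta c|\ge4$.
\end{claim}
\begin{proof}
Give $H$ the metric $\|\Delta q\|+|\Delta c|$. Let $\gamma:[0,N]\to\Gamma_1$ be the staircase of speed $2$ with $\gamma(i)=(i,i)$ and $\gamma(i+\frac12)=(i+1,i)$ for integer $i$. Then $\|\gamma(c)-(c,c)\|\le\frac12$. Start with the drawing
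\[
G(q,c)=q+\gamma(c),
\]
which takes $H$ into $\Gamma_1$. In it, different copies of the grid cross near the vertices of $\Gamma_T$. For every vertex $v$ and all integers $i,j\in[0,N]$ with $|i-j|\ge2$, consider the {\em crossing} $z=v+(j,i)$ and its two {\em zones}
\[
Z_1=\{(v+(j-i+y)e_1,\ i):|y|<\kappa\},\qquad Z_2=\{(v+(i-j+y)e_2,\ j):|y|<\kappa\}.
\]
On $Z_l$ we have $G=z+ye_l$. Since $2\le|i-j|\le N$, each zone is an open ball of radius $\kappa$ in $H$. The centers of all the zones are distinct integer points, and so are at mutual distance at least $1$.

Let $\delta=\eta M/\kappa=1/(nM)$. Let $\sigma:\R\to\R$ satisfy $\sigma(y+1)=\sigma(y)+1$, equal $\delta y$ on $[-\kappa,\kappa]$, and be linear on $[\kappa,1-\kappa]$. It fixes the integers, is $(1-2\kappa)^{-1}$-Lipschitz, and moves no point by more than $\kappa$. Apply it to points of the plane coordinatewise. Using a separate copy of Lemma~\ref{lm:cross} for each crossing $z$, define
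\[
W=\begin{cases} z+\eta\,C_l(My/\kappa)&\text{on the zone $Z_l$ of $z$},\\ \sigma\circ G&\text{outside all zones.}\end{cases}
\]
As $1/\eta$ is an integer, $W$ takes values in $\Gamma_\eta$. Also $W(0,0)=0$ and $\|W-G\|\le2\kappa$, whence $\|W-q\|\le N+1$.

\smallskip\noindent{\em \underline{The Lipschitz bound:}}
Let $E=W-\sigma\circ G$. It vanishes outside the zones. On a zone it equals $\eta C_l(My/\kappa)-\delta ye_l$, which is $3\kappa$-Lipschitz in $y$ and vanishes at $y=\pm\kappa$. Hence $\|E\|\le3\kappa(\kappa-|y|)$ there, while every point of $H$ outside this zone is at distance at least $\kappa-|y|$. So $E$ is $6\kappa$-Lipschitz on the set of all queries. Together with $\|\Delta G\|\le\|\Delta q\|+2|\Delta c|$, this gives the bound.

\smallskip\noindent{\em \underline{The separation:}}
Suppose that queries $(q,c)$ and $(q',c')$ have $c'-c\ge4$ and $\|\Delta W\|<\eta$. Then $\|\Delta G\|<\frac12$. Both coordinates of $\gamma(c')-\gamma(c)$ lie in $[3,N]$, so both coordinates of $q-q'$ lie in $(\frac52,N+\frac12)$. Consequently, one of $q,q'$ is on a horizontal line of $\Gamma_T$ and the other is on a vertical line. Their distances from the intersection $v$ of these lines lie in $(\frac52,N+\frac12)$. Neither point belongs to $(2N\Z)^2$, so $c$ and $c'$ are integers.

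Let $i$ be the $c$-value of the query on the horizontal line, let $j$ be that of the other, and let $z=v+(j,i)$. The two $G$-images are $z+y_1e_1$ and $z+y_2e_2$ with $|y_1|,|y_2|<\frac12$. If $|y_l|<\kappa$, the corresponding query lies in the zone $Z_l$ of $z$. Otherwise it lies in no zone, and its $W$-image is $z+\sigma(y_l)e_l$ with $|\sigma(y_l)|\ge\eta M$.

Apply the coordinatewise projection onto the square $z+\eta[-M,M]^2$, which does not increase distances. It fixes an image of the first kind, and sends one of the second kind to $z+\eta C_l(\pm M)$. Lemma~\ref{lm:cross} now gives $\|\Delta W\|\ge\eta$, a contradiction.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lm:refine}}
Let $\xi:[0,\infty)\to\R$ be the continuous function with $\xi(0)=0$ that rises linearly by $1$ on each interval $[2i,2i+\kappa/2]$ and is constant between these intervals. It is $2n$-Lipschitz, and $y/2\le\xi(y)\le y/2+1$. Given a query $(p,s)$, put
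\[
w=\langle s\rangle,\qquad c=\xi(s+u(p)).
\]
The purpose of this choice is that $c$ changes only where $\Psi(\cdot,w)$ pauses. Indeed, if $c\notin\Z$, then $|u(p)-(2i-s)|\le\kappa/2$ for some integer $i$. Applying the $1$-Lipschitz function $\langle\cdot\rangle$ gives
\begin{equation}\label{eq:wall}
c\notin\Z\quad\Longrightarrow\quad |u(p)-w|\le\kappa/2 .
\end{equation}

Pass $(n^5w,c)$ to the map of Lemma~\ref{lm:round}, and denote the answer by $(n^5\hat w,\hat c)$. Then $\hat w\in[0,1]$ and $|\hat w-w|\le n^{-5}$. Also $s/2-1\le\hat c\le s/2+3$ and $\hat c\in[0,N]$. Set $\tilde p=\Psi(p,\hat w)$ and $m=n^5-2n^4$.

Suppose that $\hat c\notin\Z$. Then $n^5\hat w\in\Z$, and therefore $S(\hat w)\in\frac1m\Z$. Moreover $c\notin\Z$, so $|u(p)-\hat w|\le\kappa$ by~\eqref{eq:wall}. Claim~\ref{cl:pause}(i) now gives $\tilde p\in(\frac1m\Z)^2$. Thus, with $\nu=1/(2mN)$ and $T=2/\nu$, the pair $(\tilde p/\nu,\hat c)$ always belongs to the set $H$ of Claim~\ref{cl:draw}. Define
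\[
R(p,s)=\nu\,W(\tilde p/\nu,\hat c),\qquad K=2/(\nu\eta)=4mN(nM)^2=\Theta(n^{10}).
\]
This is an online map into $\Gamma_{2/K}$, and $R(0,0)=0$. Property (a) holds because $2\kappa+\nu(N+1)\le3\kappa$. Property (c) holds because $|\Delta s|\ge20$ implies $|\Delta\hat c|\ge4$.

For (b), we have $|\Delta w|\le|\Delta s|$ and $|\Delta c|\le2n(|\Delta s|+\|\Delta p\|)$. By Lemma~\ref{lm:round},
\[
\max\{n^5|\Delta\hat w|,\ |\Delta\hat c|\}=O\bigl(n^4\|\Delta p\|+n^8|\Delta s|\bigr).
\]
Since $\nu\le n^{-5}$, both $|\Delta\hat w|$ and $\nu|\Delta\hat c|$ are $O(\kappa\|\Delta p\|+n^3|\Delta s|)$. By Claim~\ref{cl:draw} and~\eqref{eq:psi},
\[
\|\Delta R\|\le(1+O(\kappa))\bigl(\|\Delta p\|+|\Delta\hat w|\bigr)+O(\nu)|\Delta\hat c|\le(1+O(\kappa))\|\Delta p\|+O(n^3)|\Delta s|.\eqno\square
\]

\subsection{The embedding procedure and its analysis}
For $j\in\Z$ let $\lambda_j=K^{3j}$, and let $h_{j,1},h_{j,2},h_{j,3}$ be the maps of Lemma~\ref{lm:sep} for $\lambda=\lambda_j$. For $t\ge2$ let $r_t=d(x_t,X^{t-1})$. Call $x_t$ a {\em $j$-center} if $t=1$ or $r_t\ge\lambda_j$. Distinct $j$-centers are at distance at least $\lambda_j$.

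Fix a starting level $J$; we shall see that its choice is immaterial once it is large enough. We construct online maps $F_j:X\to\Gamma_{2\lambda_j}$ for all $j\le J$, beginning with $F_J\equiv0$.

\begin{definition}
Given $F_j$, let
\[
w_j(x)=\max_{z\text{ a $j$-center}}\ u\bigl(F_j(z)/\lambda_j\bigr)\cdot\cut\bigl(2-4d(x,z)/\lambda_j\bigr).
\]
Perform the following four steps, each use of $R$ being a separate copy of Lemma~\ref{lm:refine}:
\begin{align*}
P_{j,0}(x)&=g\,\Psi\bigl(F_j(x)/g,\ w_j(x)\bigr), && g=\lambda_j;\\
P_{j,i}(x)&=g\,R\bigl(P_{j,i-1}(x)/g,\ h_{j,i}(x)\bigr), && g=\lambda_j/K^{i-1},\quad i=1,2,3 .
\end{align*}
We call $g$ the {\em unit} of the step. Finally, set $F_{j-1}=P_{j,3}$.
\end{definition}
A center that arrives after $x$ contributes nothing to $w_j(x)$, so all these maps are online. They all vanish at $x_1$. The function $w_j$ is $4/\lambda_j$-Lipschitz, and equals $u(F_j(z)/\lambda_j)$ within distance $\lambda_j/4$ of a $j$-center $z$. By~\eqref{eq:psi} and Lemmas~\ref{lm:sep} and~\ref{lm:refine}, the steps have two properties.
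\begin{enumerate}
\item[(A)] A step with unit $g$ moves each image by at most $3\kappa g$. In particular, $\|F_{j-1}(x)-F_j(x)\|\le\lambda_j/2$.
\item[(B)] If the images of $x$ and $y$ are at distance $\alpha$ before a step, then after it they are at distance at most $(1+O(\kappa))\alpha+O(n^6)\,d(x,y)$.
\end{enumerate}

\begin{claim}\label{cl:flat}
Suppose that $F_l$ is $L$-Lipschitz, where $Ln^2\le K^3$. If $z$ is an $l$-center and $d(x,z)\le n\lambda_{l-1}$, then $P_{l,0}(x)=P_{l,0}(z)$.
\end{claim}
\begin{proof}
We have $w_l(x)=w_l(z)=u(F_l(z)/\lambda_l)$ and $\|F_l(x)-F_l(z)\|/\lambda_l\le Ln/K^3\le\kappa$. Apply Claim~\ref{cl:pause}(ii).
\end{proof}

\noindent{\em \underline{Bounding the expansion:}}
\begin{claim}\label{cl:exp}
There is $L=O(n^7)$, independent of $J$, such that every $F_j$ is $L$-Lipschitz.
\end{claim}
\begin{proof}
Take $L=c_0n^7$ for a large absolute constant $c_0$. As $n$ is large, $Ln^2\le K^3$. We use downward induction on $j$, the case $j=J$ being trivial. Call a level $l$ {\em quiet} if no $r_t$ lies in $[\lambda_{l-1},\lambda_l)$. At most $n-1$ levels are not quiet.

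Fix $x,y$ at distance $D>0$. Let $k$ be the least level in $[j,J]$ such that $\lambda_{k+1}>2D$ or $k=J$. If $k>j$, then $\lambda_k\le2D$. So in any case (A) gives
\[
\|\Delta F_j\|\le\|\Delta F_k\|+4D .
\]
If $k=J$ we are done. Otherwise let $l$ be the least level in $(k,J]$ that is quiet or equals $J$. Then $l\le k+n$ and $\lambda_l>2D$.

We claim that $P_{l,0}(x)=P_{l,0}(y)$. For $l=J$ both sides are $0$. Suppose that $l$ is quiet. Then every point that is not an $l$-center has an earlier point at distance less than $\lambda_{l-1}$. Following such points from $x$ and from $y$, we reach $l$-centers $z$ and $z'$ with $d(x,z),d(y,z')\le n\lambda_{l-1}$. Since $d(z,z')\le D+2n\lambda_{l-1}<\lambda_l$, we have $z=z'$. The induction hypothesis applies to $F_l$, and Claim~\ref{cl:flat} gives the equality.

At most $4n$ steps lead from $P_{l,0}$ to $F_k$. By (B),
\[
\|\Delta F_k\|\le(1+O(\kappa))^{4n}\cdot4n\cdot O(n^6)D=O(n^7)D .
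\]
The constant here does not depend on $c_0$, so the induction goes through.
\end{proof}

We can now remove the dependence on $J$. Suppose that $X^t$ has diameter at most $\lambda_{l-1}$, and that $J\ge l$. By Claims~\ref{cl:flat} and~\ref{cl:exp}, applied with $z=x_1$, the map $P_{l,0}$ vanishes on $X^t$. All subsequent steps are online, so for $j<l$ the restriction of $F_j$ to $X^t$ is the same for every $J\ge l$. At time $t$ the algorithm takes any such $J$ and outputs
\[
\phi(x_t)=\lim_{j\to-\infty}F_j(x_t).
\]
The limit exists by (A), and depends only on $X^t$. For the analysis, one sufficiently large $J$ serves all of $X$. By Claim~\ref{cl:exp}, the expansion of $\phi$ is $O(n^7)$.

\medskip\noindent{\em \underline{Bounding the contraction:}}
Let $\lambda_j\le d(x,y)<\lambda_{j+1}$, and take $J>j$. By Lemma~\ref{lm:sep}, $|\Delta h_{j,i}|\ge20$ for some $i$. By Lemma~\ref{lm:refine}(c), $\|\Delta P_{j,i}\|\ge2g$, where $g=\lambda_j/K^i\ge\lambda_{j-1}$. The later steps have units $g,g/K,g/K^2,\dots$, each used at most twice. By (A), together they move each image by at most $6\kappa g/(1-1/K)\le g/2$. Therefore
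\[
\|\phi(x)-\phi(y)\|\ge g\ge\lambda_{j-1}\ge d(x,y)/K^6 .
\]
The contraction is $O(n^{60})$, and the distortion is $O(n^{67})$. This proves Theorem~\ref{th:plane} for known $n$.

\subsection{The conclusion: unknown $n$}\label{sec:unknown}
Here we use the Euclidean norm. Call a map {\em $B$-bi-Lipschitz} if its expansion and its contraction are both at most $B$. The next lemma is a quantitative form of the classical extension by shears, which goes back to Klee~\cite{Klee}; see also~\cite{BFJ}.

\begin{lemma}\label{lm:shear}
A $B$-bi-Lipschitz map $f$ from an $m$-point subset $Y\subset\R^2$ to $\R^2$ extends to an $O(B^2m^4)$-bi-Lipschitz map $\R^2\to\R^2$.
\end{lemma}
\begin{proof}
Consider the vectors $y-y'$ and $f(y)-f(y')$ for distinct $y,y'\in Y$. Choose orthonormal coordinates in which each coordinate of each of these vectors has absolute value at least $1/(4m^2)$ times the length of the vector. A random rotation works, since it violates each of the fewer than $2m^2$ conditions with probability at most $1/(4m^2)$.

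The rules $\alpha(y_2)=f_1(y)-y_1$ and $\beta(f_1(y))=f_2(y)-y_2$, for $y\in Y$, now define $O(Bm^2)$-Lipschitz functions on finite subsets of $\R$. Extend them to $\R$ with the same constants. The shears $(a,b)\mapsto(a+\alpha(b),b)$ and $(a,b)\mapsto(a,b+\beta(a))$ are $O(Bm^2)$-bi-Lipschitz. Applied in this order, they take $y$ to $f(y)$.
\end{proof}

Let $\mathcal A_n$ be the algorithm for at most $n$ points constructed above. For $n$ at least some large constant $n_0$, its output is $n^{61}$-bi-Lipschitz. Put $n_{i+1}=n_i^4$, and embed the first $n_0$ points by $\mathcal A_{n_0}$.

Suppose that the first $n_i$ points have been embedded by an $n_i^{400}$-bi-Lipschitz map $\phi$. Run $\mathcal A_{n_{i+1}}$ from the beginning of the input, and call its output $\phi'$. The map $\phi'(x)\mapsto\phi(x)$, for $x\in X^{n_i}$, is $n_{i+1}^{161}$-bi-Lipschitz. By Lemma~\ref{lm:shear} it extends to an $O(n_{i+1}^{323})$-bi-Lipschitz map $\Theta$ of the plane. Until time $n_{i+1}$, output $\Theta\circ\phi'$. This map agrees with $\phi$ on the old points and is $O(n_{i+1}^{384})$-bi-Lipschitz. As $n_0$ is large, it is $n_{i+1}^{400}$-bi-Lipschitz.

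If the input ends at a time $n\in(n_i,n_{i+1}]$, then $n_{i+1}<n^4$, so the distortion is $n^{O(1)}$. This completes the proof of Theorem~\ref{th:plane}.\hfill$\square$

\section{Online embedding into $\ell_\infty$ with $(2+\epsilon)$ distortion}
This section is independent of the previous one. Its two theorems show that, as the permitted distortion passes $2$, the necessary dimension drops from exponential to at most linear.

\begin{theorem}\label{th:linf}
For every $\epsilon\in(0,\frac12]$, every $n$-point metric space has a non-expanding online embedding into $\ell_\infty^k$ with contraction at most $2+\epsilon$, where $k=O(n\epsilon^{-1}\log\epsilon^{-1})$. The algorithm need not know $n$: it opens coordinates as points arrive, and each new coordinate vanishes on all earlier points.
\end{theorem}

\begin{theorem}\label{th:lb}
Let $n\ge4$. If an online algorithm embeds every $n$-point metric space into $\ell_\infty^k$ with distortion less than $2$, then $k\ge(2^{n-3}-1)/(n-3)$.
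\end{theorem}

\subsection{Proof of Theorem~\ref{th:linf}}
Let $\delta=\epsilon/20$ and $q=\lceil\log_{1+\delta}(1/\delta)\rceil$. Split the integer powers of $1+\delta$ into classes $\mathcal R_1,\dots,\mathcal R_q$ according to the exponent modulo $q$. Distinct members of a class differ by a factor of at least $1/\delta$. The coordinates are the functions $A_t(x)=d(x,X^t)$ for $t\ge1$, and
\[
\varphi_{t,i}(x)=\max\Bigl\{-A_{t-1}(x),\ \ \sup_{r\in\mathcal R_i}\ \min\{A_{t-1}(x)-2\delta r,\ \ r-d(x,x_t)\}\Bigr\}
\]
for $t\ge2$ and $1\le i\le q$. There are at most $n(q+1)$ of them, and all are $1$-Lipschitz. Since $|\varphi_{t,i}|\le A_{t-1}$, the coordinates with index $t$ vanish on $X^{t-1}$. Hence the embedding is online.

Fix $x,y$ at distance $D>0$. Let $x_t$ be the first point within distance $D/4$ of either of them, say of $x$. Then $d(y,x_t)\ge3D/4$. If $t=1$ or $A_{t-1}(y)\ge3D/4$, then $A_t(y)-A_t(x)\ge D/2$, as needed. Otherwise
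\[
A_{t-1}(x)>D/4,\qquad D/4<A_{t-1}(y)<3D/4 .
\]
Choose $i$ and $r_0\in\mathcal R_i$ with $D/2\le r_0\le(1+\delta)D/2$. The term $r=r_0$ gives $\varphi_{t,i}(x)\ge D/4-2\delta D$. At $y$ we have $-A_{t-1}(y)<-D/4$, and for $r\in\mathcal R_i$,
\begin{align*}
r-d(y,x_t)&\le-D/4+\delta D/2 &&\text{if } r\le r_0,\\
A_{t-1}(y)-2\delta r&\le3D/4-2r_0\le-D/4 &&\text{if } r>r_0 .
\end{align*}
Thus $\varphi_{t,i}(x)-\varphi_{t,i}(y)\ge(1-5\delta)D/2$. The contraction is at most $2/(1-5\delta)\le2+\epsilon$.\hfill$\square$

\subsection{The Lower Bound}
We prove Theorem~\ref{th:lb}. The adversary first presents $n-2$ points at mutual distance $2$. Say that a coordinate {\em splits} a partition of these points into two nonempty parts if all its values on one part exceed all its values on the other. There are $2^{n-3}-1$ partitions, and a coordinate splits at most $n-3$ of them. If $k$ is smaller than claimed, some partition $\{A,B\}$ is split by no coordinate.

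The adversary now presents $x$ and $y$, joining $x$ to all of $A$ and $y$ to all of $B$ by edges of length $1$. The resulting shortest-path metric extends the old one, and $d(x,y)=4$. Let $\Lambda$ be the expansion of the final embedding. For each coordinate $\varphi$ there are $a\in A$ and $b\in B$ with $\varphi(a)\le\varphi(b)$, so
\[
\varphi(x)-\varphi(y)\le(\varphi(a)+\Lambda)-(\varphi(b)-\Lambda)\le2\Lambda .
\]
By symmetry, $\varphi(y)-\varphi(x)\le2\Lambda$ as well. Hence the contraction is at least $2/\Lambda$, and the distortion is at least $2$.\hfill$\square$

\section{Remarks on embeddings into $\ell_2$}
Take $\epsilon=\frac12$ in Theorem~\ref{th:linf}, so that $k=O(n)$. Since $\|v\|_\infty\le\|v\|_p\le k^{1/p}\|v\|_\infty$ on $\R^k$, we obtain the following.

\begin{corollary}\label{cor:l2}
For every $p\ge1$, every $n$-point metric space embeds online into $\ell_p^{O(n)}$ with distortion $O(n^{1/p})$, without advance knowledge of $n$.
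\end{corollary}

Every deterministic online algorithm for $\ell_2$, in any dimension, has distortion $\Omega(\sqrt n)$ on some $n$-point metric; see~\cite[Theorem~2.1]{NR} and~\cite[Theorem~2]{BFT}. The optimal online distortion for $\ell_2$ is therefore $\Theta(\sqrt n)$.

\end{document}
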